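\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\p}{\partial}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hq}{/\!\!/}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bS}{\mathbf S}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Imm}{Imm}
\DeclareMathOperator{\Embbar}{\overline{Emb}}
\DeclareMathOperator{\hofiber}{hofiber}
\DeclareMathOperator{\holim}{holim}
\DeclareMathOperator{\hocolim}{hocolim}
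\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Op}{Op}

\begin{document}
\title{Spherical and long knots in all codimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Turchin and Willwacher showed that for $n-m\geq3$ the space of embeddings $S^m\hookrightarrow\R^n$ modulo immersions is a principal bundle over $S^{n-m-1}$, whose structure group is the space of long embeddings modulo immersions. We prove that the homotopy quotient by long embeddings is still this sphere in codimension two, where the action is no longer principal. We compute the order of the classifying map. In particular, their bundle is trivial exactly when $S^n$ has $m$ independent vector fields. For the limits of the Goodwillie--Weiss towers we establish the fiber sequence in every positive codimension, provided $n\geq3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $1\leq m<n$ and put $q=n-m$. We compare the spaces of spherical and of long embeddings modulo immersions,
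\begin{gather*}
\Embbar(S^m,\R^n)=\hofiber\bigl(\Emb(S^m,\R^n)\to\Imm(S^m,\R^n)\bigr),\\
\Embbar_\p(\R^m,\R^n)=\hofiber\bigl(\Emb_\p(\R^m,\R^n)\to\Imm_\p(\R^m,\R^n)\bigr).
\end{gather*}
All maps are smooth, the base points are the usual inclusions, and $\p$ indicates maps equal to the inclusion outside a compact set. The second space is a monoid under connected sum, and it acts on the first.

For $q\geq3$ this monoid is grouplike \cite{Hae}. In that range Turchin and Willwacher \cite[Theorem~1.1]{TW}, building on Budney and Cohen \cite[Proposition~4.4]{BC}, proved that
\begin{equation}\label{eq:TW}
\Embbar(S^m,\R^n)\simeq\hofiber\bigl(S^{q-1}\xrightarrow{\ \chi\ }B\Embbar_\p(\R^m,\R^n)\bigr).
\end{equation}
Equivalently, the homotopy quotient of the action is $S^{q-1}$. The map $\chi$, which is defined for $q\geq2$, is the composite
\[
S^{q-1}\to\Omega^m_0V_m(\R^n)\simeq B\Omega^{m+1}V_m(\R^n)\to B\Embbar_\p(\R^m,\R^n).
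\]
Here $V_m(\R^n)=\SO(n)/\SO(q)$. The first arrow is adjoint to the projection of the clutching function $h_0\colon S^{n-1}\to\SO(n)$ of $TS^n$, and the last comes from the inclusion of loops of immersions. Turchin and Willwacher determined $\chi$ rationally. They also observed \cite[Section~4.2]{TW} that \eqref{eq:TW} is false for $q=2$, since most knots have no inverse and most knot complements are not circles. Gauniyal \cite{Ga} has since described the sets of components for $q\geq3$ by Haefliger's methods.

Our first result is that the description of the homotopy quotient survives both difficulties.

\begin{thm}\label{thm:quotient}
For $n-m\geq2$ there is an equivalence
\[
\Embbar(S^m,\R^n)\hq\Embbar_\p(\R^m,\R^n)\simeq S^{n-m-1},
\]
under which the projection to $B\Embbar_\p(\R^m,\R^n)$ is $\chi$. The orbit map from $\Embbar_\p(\R^m,\R^n)$ to the homotopy fiber of the resulting map $\Embbar(S^m,\R^n)\to S^{n-m-1}$ is an integral homology isomorphism.
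\end{thm}

The new case is $q=2$. There the homotopy fiber turns out to be a bundle over the space of long knots, with the infinite cyclic covers of the knot complements as fibers. These fibers are killed by rotating a knot about its axis. It follows that \eqref{eq:TW} becomes true after group completion (Corollary~\ref{cor:two}). The range of the theorem is optimal: for $q=1$ the quotient is a point unless $n=3$ or $7$ (Corollary~\ref{cor:one}).

Next we determine the order of $\chi$. Recall the Radon--Hurwitz number $\rho(N)=8a+2^b$, where $N$ is an odd multiple of $2^{4a+b}$ and $0\leq b\leq3$. The maximal number of independent vector fields on $S^n$ is $\rho(n+1)-1$ \cite{Ad1}. Put
\[
o(m,n)=\begin{cases}
1,&m<\rho(n+1),\\
2,&n\text{ odd and }m\geq\rho(n+1),\\
\infty,&n\text{ even}.
\end{cases}
\]

\begin{thm}\label{thm:order}
For $n-m\geq2$ the class $[\chi]\in\pi_{n-m-1}B\Embbar_\p(\R^m,\R^n)$ has order $o(m,n)$. For $n-m\geq3$ there exists a weak equivalence
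\[
\Embbar(S^m,\R^n)\simeq S^{n-m-1}\times\Embbar_\p(\R^m,\R^n)
\]
if and only if $m<\rho(n+1)$.
\end{thm}

The rational computation in \cite[Section~2.2]{TW} amounts to the statement that, for $q\geq3$, the order is infinite exactly when $n$ is even.

Finally, in Goodwillie--Weiss calculus the formula \eqref{eq:TW} itself needs no restriction on the codimension. Let $\Op^h(E_m,E_n)$ be the derived space of maps between the little discs operads. Boavida de Brito and Weiss \cite{BW2} showed that $T_\infty\Embbar_\p(\R^m,\R^n)\simeq\Omega^{m+1}\Op^h(E_m,E_n)$ in every codimension.

\begin{thm}\label{thm:tower}
For $n\geq3$ and all $1\leq m<n$,
\[
T_\infty\Embbar(S^m,\R^n)\simeq\hofiber\bigl(S^{n-m-1}\to\Omega^m\Op^h(E_m,E_n)\bigr).
\]
The map is adjoint to $S^{n-1}\xrightarrow{h_0}\SO(n)\to V_m(\R^n)\to\Op^h(E_m,E_n)$, and this class has order $o(m,n)$.
\end{thm}

For $q\geq3$ the tower converges \cite{GK,GW}, and the equivalence is \eqref{eq:TW}. For $q=2$ a splitting of the objectwise rationalized tower was obtained for $n=3,5,9$ in \cite[Section~4.3]{TW}. Our proof studies the complement of a point of the tower. This uses an idea of Tillmann and Weiss \cite{TiW}, who recovered complements in codimension at least three and related the question to the Goodwillie tower of the identity. Jin \cite{Jin} developed that idea for $T_k$-embeddings.

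The three theorems are proved in Sections~\ref{s:sph}, \ref{s:class} and~\ref{s:calc}, respectively.

\section{Spherical and long embeddings}\label{s:sph}

Equivalence means weak homotopy equivalence. We pass to CW approximations before forming mapping cones or bar constructions, and we write $Y\hq G=B(Y,G,*)$ for a right action of a monoid $G$.

\subsection{The action of long knots}\label{ss:action}

Write $S^n=\R^n\cup\{\infty\}$ and $S^m=\R^m\cup\{\infty\}$. Let $S^{q-1}$ be the unit sphere of $0\times\R^q$, with base point $v_0$. In the round metric, $S^m$ and $S^{q-1}$ are complementary great spheres. Let $\nu\cong S^m\times D^q$ be a round closed tubular neighborhood of $S^m$ that misses $S^{q-1}$. Let $D_+$ be the unit disc of $\R^m$, let $D_-$ be the complementary disc of $S^m$, and put $\nu_\pm=D_\pm\times D^q$. A map on $\nu$ is \emph{standard} if it is the inclusion on $\nu_-$.

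Let $\cI$ be the monoid, under composition, of standard immersions $g\colon\nu\to\nu$ with $g(\nu_+)\subset\nu_+$. Let $\cK$ be the submonoid of embeddings, introduced by Budney \cite{Bu}. Restriction to the core identifies them, up to equivalence, with the spaces of normally framed long immersions and embeddings. The framings do not affect the homotopy fiber, so
\[
\cG=\{(g,\alpha): g\in\cK,\ \alpha\text{ a path in $\cI$ from $\id$ to $g$}\}
\]
is a model for $\Embbar_\p(\R^m,\R^n)$. It is a monoid under pointwise composition and contains $\Omega\cI$. It is homotopy commutative, because two factors can be shrunk until their supports are disjoint. In the same way $\Embbar(S^m,\R^n)$ is modeled by
\begin{equation}\label{eq:framed}
\hofiber\bigl(\Emb(\nu,S^n\setminus v_0)\to\Imm(\nu,S^n\setminus v_0)\bigr).
\end{equation}
The monoid $\cG$ acts on \eqref{eq:framed} by precomposition. This realizes the framed action indicated in \cite[Section~1]{TW}.

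As in \cite{BC,TW}, it is convenient to let the deleted point move. Put $C_g=S^n\setminus g(\nu)$ and
\begin{align*}
\cJ&=\{(f,p): p\in S^n\setminus\nu_-,\ f\colon\nu\to S^n\setminus p\text{ a standard immersion}\},\\
\cM&=\{(g,p): g\in\cK,\ p\in C_g\}\subset\cJ,\\
\cE&=\hofiber(\cM\to\cJ),\quad\text{taken over }j_0=(\id,v_0).
\end{align*}
The projection $\cM\to\cK$ is a fiber bundle, by isotopy extension.

Three natural maps connect \eqref{eq:framed} to $\cE$. Each is a $\cG$-equivariant equivalence.
\begin{enumerate}
\item One may restrict to standard maps. Indeed, restriction to $\nu_-$ is a fibration for embeddings, and also for immersions by Smale--Hirsch theory \cite{Hi}. The spaces of embeddings and of immersions of the ball $\nu_-$ are equivalent.
\item One may replace $v_0$ by a variable point $p$. Both resulting spaces are bundles over the contractible space $S^n\setminus\nu_-$.
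\item One may require the embeddings to lie in $\cK$. The ball complementary to $\nu_-$ is obtained from $\nu_+$ by attaching a collar along $D_+\times\p D^q$. Hence $\cK$ is equivalent to the space of all standard embeddings $\nu\to S^n$.
\end{enumerate}

Let $\Gamma=\Omega^m\SO(n)$, a topological group under pointwise multiplication. Write $[A]$ for the orthogonal factor in the polar decomposition of a matrix $A$. By Smale--Hirsch theory the map
\[
D\colon\cI\to\Gamma,\qquad Dg(x)=[dg_x],\quad x\in\R^m,
\]
is an equivalence. Let $R_u$ be the reflection in the hyperplane $u^\perp$. Let $\sigma_p\colon S^n\setminus p\to\R^n$ be the inversion $y\mapsto(y-p)/|y-p|^2$. Define $\delta\colon\cJ\to\Gamma$ and $h\colon S^{q-1}\to\Gamma$ by
\[
\delta(f,p)(x)=R_{x-v_0}\,[d(\sigma_p\circ f)_x],\qquad h(v)(x)=R_{x-v_0}R_{x-v}.
\]
The next lemma is a framed form of a computation in the proof of \cite[Proposition~2.1]{TW}.

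\begin{lemma}\label{l:delta}
The map $\delta$ is an equivalence. Its restriction to $\cI\times S^{q-1}\subset\cJ$ is homotopic to $(g,v)\mapsto h(v)\,Dg$. The adjoint of $h$ is the clutching function $h_0$, for a suitable orientation of $S^{n-1}$.
\end{lemma}

\begin{proof}
The derivative of $\sigma_p$ at $y$ is $|y-p|^{-2}R_{y-p}$. For $|x|\geq1$ we therefore have $\delta(f,p)(x)=R_{x-v_0}R_{x-p}$, which tends to $1$ as $x\to\infty$. So $\delta$ is well defined. For fixed $p$ it is an equivalence by Smale--Hirsch theory, and $p$ ranges over a contractible space.

Next, $\delta(g,v)(x)=R_{x-v_0}R_{g(x)-v}[dg_x]$. For $x\in D_+$, slide $g(x)$ linearly to $x$ in $\nu_+\cong D_+\times D^q$, which misses $v$. This gives the required homotopy.

Finally, $(x,v)\mapsto u=(x-v)/|x-v|$ identifies $\R^m\times S^{q-1}$ with $S^{n-1}\setminus S^{m-1}$. Both factors of $h$ extend to $S^{n-1}$. Their product equals $1$ on the closure of $\R^m\times v_0$, a disc whose collapse gives $\Sigma^mS^{q-1}$. The first factor passes through the radial compactification of $\R^m$, so it is null-homotopic. The second is $u\mapsto R_u$, the classical clutching function \cite[\S23]{St}.
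\end{proof}

Thus $\chi$ is the composite $S^{q-1}\xrightarrow{h}\Gamma_0\simeq B\Omega\cI\to B\cG$, where $\Gamma_0$ is the identity component.

\subsection{Proof of Theorem~\ref{thm:quotient}}

Let $\cP\subset\cE_0\subset\cE$ be the preimages of the subspaces $\{\id\}\times S^{q-1}\subset\cK\times S^{q-1}\subset\cM$. The subspace $\cE_0$ is $\cG$-invariant, and the projection $\pi\colon\cE_0\to S^{q-1}$ is a $\cG$-invariant fibration. The theorem will follow from two propositions.

\begin{prop}\label{p:free}\leavevmode
\begin{enumerate}
\item[(a)] The orbit map of any $e\in\cP$ is an equivalence $\cG\to\pi^{-1}(\pi(e))$.
\item[(b)] For $q\geq2$ the map $\pi$ induces an equivalence $\cE_0\hq\cG\to S^{q-1}$, under which the projection to $B\cG$ is $\chi$.
\item[(c)] For $q\neq2$ the inclusion $\cE_0\subset\cE$ is an equivalence.
\end{enumerate}
\end{prop}

\begin{prop}\label{p:two}
Let $q=2$, and let $\widetilde\cE_0\to\cE_0$ be the pullback of $\R\to S^1$. It extends to a $\cG$-equivariant infinite cyclic cover $\widetilde\cE\to\cE$. The orbit map $\cG\to\widetilde\cE$ of the base point has contractible mapping cone.
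\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:quotient}]
For $q\geq3$ everything follows from Proposition~\ref{p:free}. Let $q=2$, and let $Z$ be the mapping cone of $\cG\to\widetilde\cE$. The mapping cone of $\cG\hq\cG\to\widetilde\cE\hq\cG$ is the realization of $[k]\mapsto Z\wedge(\cG^k)_+$, so it is contractible. Since $\cG\hq\cG$ is contractible, so is $\widetilde\cE\hq\cG$. The space $\widetilde\cE_0\hq\cG$ is contractible by Proposition~\ref{p:free}(a).

Hence $\cE_0\hq\cG\to\cE\hq\cG$ is covered by a $\Z$-equivariant map of contractible spaces, and is an equivalence. Proposition~\ref{p:free}(b) now identifies the quotient and the classifying map. The homotopy fiber of $\cE\to\cE\hq\cG\simeq S^1$ is $\widetilde\cE$. The orbit map is a homology isomorphism because $Z$ is contractible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:free}]
(a) Put $v=\pi(e)$. By Lemma~\ref{l:delta} the map $\cI\to\cJ$, $g\mapsto(g,v)$, is an equivalence. It induces an equivalence from the homotopy fiber of $\cK\to\cI$ to that of $\cK\to\cJ$ over $(\id,v)$. Up to homotopy, the orbit map is this equivalence followed by transport along the path contained in $e$.

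(b) Realization commutes with homotopy base change. So the homotopy fiber of $\cE_0\hq\cG\to S^{q-1}$ is $\pi^{-1}(v_0)\hq\cG$, which is contractible by (a).

Let $P\cJ$ be the space of paths in $\cJ$ starting at $j_0$. The monoid $\Omega\cI$ acts on it, and the endpoint map identifies $P\cJ\hq\Omega\cI\simeq B\Omega\cI$ with the component of $j_0$. The space $\cP$ is the pullback of $P\cJ$ along $v\mapsto(\id,v)$. Thus $S^{q-1}\simeq\cP\hq\Omega\cI\to B\Omega\cI$ is $h$, by Lemma~\ref{l:delta}. The inclusion $(\cP,\Omega\cI)\subset(\cE_0,\cG)$ gives the claim.

(c) This is the argument of \cite[Lemma~2.4]{TW}. The inclusion $g(\nu)\subset\nu$ is an equivalence. By Alexander duality,
\begin{equation}\label{eq:alex}
S^{q-1}\simeq S^n\setminus\nu\longrightarrow C_g
\end{equation}
is a homology isomorphism for every $q$. If $q\neq2$, the components of $C_g$ are simply connected. For $q\geq3$ this follows from general position. For $q=1$ it follows from van Kampen's theorem if $m\geq2$, and from the Schoenflies theorem if $m=1$. So $\cK\times S^{q-1}\subset\cM$ is a fiberwise equivalence over $\cK$.
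\end{proof}

For the rest of this section let $q=2$. By \eqref{eq:alex}, the circle $S^1$ generates $H_1(C_g)=\Z$. Form the infinite cyclic cover $\widetilde C_g$ from paths in $C_g$ starting at $v_0$, identifying two paths if they differ by a null-homologous loop. These spaces assemble into a cover $\widetilde\cM\to\cM$, which restricts to $\cK\times\R$ over $\cK\times S^1$. The inclusions $C_g\subset C_{gg'}$ are homology isomorphisms. So the action of $\cK$ lifts to $\widetilde\cM$ and commutes with the deck group.

The bundle $r\colon\widetilde\cM\to\cK$ has a section $s$, given by the constant path. For a space $B$ over $\cK$, write $\cM_B$ and $\widetilde\cM_B$ for the pullbacks to $B$.

The group $\SO(2)$ rotates the last two coordinates of $\R^n$. It acts on $\cK$, $\cI$ and $\cG$ by conjugation. Its orbits in $\cK$ are the loops studied, for $n=3$, by Gramain \cite{Gr}. The following lemma is a homotopical relative of Zeeman's theorem that the $1$-twist spin of a knot is trivial \cite{Ze}.

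\begin{lemma}\label{l:rot}
If $B\to\cK$ is a map of $\SO(2)$-spaces, then the section $B\to\widetilde\cM_B$ has contractible mapping cone.
\end{lemma}

\begin{proof}
The mapping cone of $S^1\to C_g$ is acyclic by \eqref{eq:alex}. It is simply connected, because $S^1$ is homotopic to a meridian and a meridian normally generates the knot group. So it is contractible. The fiberwise mapping cone of
\[
i\colon B\times S^1\to\cM_B
\]
is therefore equivalent to its section of cone points. Collapsing this section shows that the mapping cone $Z$ of $i$ is contractible.

Let $\SO(2)$ act on $\cM_B$ by $\theta(b,p)=(\theta b,\theta p)$. The map $i$ is equivariant. The induced map of Borel constructions has mapping cone $Z\wedge_{\SO(2)}E\SO(2)_+$, which is again contractible.

The circle action lifts to an action of $\R$ on $\widetilde\cM_B$. The full turn acts on $B\times\R$ as a generator of the deck group. It therefore does so on all of $\widetilde\cM_B$, since each $\widetilde C_g$ is connected. Consequently
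\[
\widetilde\cM_B\times E\SO(2)\longrightarrow\cM_B\times_{\SO(2)}E\SO(2)
\]
is a principal $\R$-bundle, and hence an equivalence. The same holds for the subspace $B\times\R$. So the Borel construction of $i$ is equivalent to $B\times\R\to\widetilde\cM_B$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:two}]
Put $\widetilde\cE=\cE\times_\cM\widetilde\cM$. The circle action does not fix $j_0$, so it does not act on $\widetilde\cE$. We get around this by using Lemma~\ref{l:rot} twice.

By Lemma~\ref{l:delta}, $\widetilde\cE$ is equivalent to the homotopy fiber of
\[
\phi\colon\widetilde\cM\to\cJ\xrightarrow{\ \delta\ }\Gamma.
\]
The maps $\phi$ and $\phi sr$ agree on $s(\cK)$. Their pointwise quotient in the group $\Gamma$ thus extends over the mapping cone of $s$, by a map that is constant on the cone. This mapping cone is contractible by Lemma~\ref{l:rot} with $B=\cK$. Hence $\phi\simeq\phi sr$ relative to $s(\cK)$.

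By Proposition~\ref{p:free}(a), the map $\cG\to\hofiber(\phi s)$ is an equivalence over $\cK$. We obtain equivalences of spaces under $\cG$,
\[
\widetilde\cE\simeq\hofiber(\phi sr)=\widetilde\cM\times_\cK\hofiber(\phi s)\simeq\widetilde\cM_\cG.
\]
They identify the orbit map with the section $\cG\to\widetilde\cM_\cG$. Now apply Lemma~\ref{l:rot} with $B=\cG$.
\end{proof}

\section{The classifying map}\label{s:class}

\subsection{Proof of Theorem~\ref{thm:order}}

We detect $\chi$ in the space $X$ of maps $S^{m-1}\to S^{n-1}$ that commute with the antipodal involutions. This space contains $V_m(\R^n)$. Put $o=o(m,n)$.

Two lemmas are needed, and both rest on classical arguments. The first concerns skew vector fields; compare Woodward \cite{Wo} and Becker \cite{Be}. The second uses the secant maps of Haefliger and Hirsch \cite{HH}. They hold for all $q\geq1$.

\begin{lemma}\label{l:skew}
The images of $h_0$ in $\pi_{n-1}V_m(\R^n)$ and in $\pi_{n-1}X$ both have order $o$.
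\end{lemma}

\begin{lemma}\label{l:secant}
The composite $\cK\xrightarrow{D}\Omega^m\SO(n)\to\Omega^mX$ is null-homotopic.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Let $\kappa\in\pi_{q-2}\cG$ be the image of $[h]\in\pi_{q-1}\cI\cong\pi_{q-2}\Omega\cI$. Up to sign, $[\chi]$ is the image of $\kappa$ under $\pi_{q-2}\cG\to\pi_{q-1}B\cG$. This map is an isomorphism for $q\geq3$. For $q=2$ it is the group completion of the commutative monoid $\pi_0\cG$, in which $\kappa$ is invertible.

Suppose that $o$ is finite. By Lemma~\ref{l:skew}, $o[h]$ comes from $\pi_{q-1}\Omega^m\SO(q)$. Such classes lift to $\cK$, through the diffeomorphisms $(x,w)\mapsto(x,A(x)w)$ of $\nu$. Hence $o\kappa=0$.

Conversely, suppose that $i[\chi]=0$ for some $i>0$. If $q\geq3$, then $i\kappa=0$, so $i[h]$ comes from $\pi_{q-1}\cK$. If $q=2$, then $\kappa^i$ fixes the component of some $(g,\alpha)\in\cG$. Let $\beta$ be a loop in $\cI$ representing $i[h]$. A path in $\cG$ from $(g,\alpha)$ to $(g,\beta*\alpha)$ projects to a loop in $\cK$ that is freely homotopic in $\cI$ to $\beta$. In both cases Lemma~\ref{l:secant} shows that $i[h_0]$ vanishes in $\pi_{n-1}X$. So $o$ is finite and divides $i$. This proves the first assertion. For $q=2$ the same argument shows that every orbit of $\langle\kappa\rangle$ on $\pi_0\cG$ has exactly $o$ elements.

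Now let $q\geq3$. If $o=1$, the fibration $\pi$ has a section, and the action gives an equivalence $S^{q-1}\times\cG\to\cE$. For the converse, the exact sequence of $\pi$ gives
\[
\pi_{q-2}\cE\cong\pi_{q-2}\cG/\langle\kappa\rangle,\qquad\text{whereas}\qquad\pi_{q-2}(S^{q-1}\times\cG)\cong\pi_{q-2}\cG
\]
at every base point.

The abelian group $\pi_{q-2}\cG$ is finitely generated. Indeed, it agrees with the corresponding group of a finite stage of the Taylor tower \cite{GK,GW}. The layers of that tower are relative section spaces over finite complexes, with fibers having finitely generated homotopy groups \cite{We}. A finitely generated abelian group is not isomorphic to a proper quotient of itself. So any equivalence $\cE\simeq S^{q-1}\times\cG$ forces $\kappa=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:skew}]
If $n$ is even, the composite of $h_0$ with evaluation $X\to S^{n-1}$ at a point has degree $\pm\chi(S^n)=\pm2$, where $\chi(S^n)$ denotes the Euler characteristic. Both orders are then infinite.

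Let $n$ be odd. The class of $h_0$ is the boundary of a generator of $\pi_nS^n$ in the fibration $\SO(n)\to\SO(n+1)\to S^n$. By the previous paragraph, applied to $S^{n+1}$, twice this generator lifts to $\SO(n+1)$. So $2[h_0]=0$. If $m<\rho(n+1)$, the Hurwitz--Radon vector fields show that $h_0$ vanishes in $V_m(\R^n)$.

It remains to show that if $h_0$ vanishes in $X$, then $m<\rho(n+1)$. Its vanishing gives a section of the bundle over $S^n$ with fiber $X$ associated with $TS^n$. This is a map $\psi\colon S^{m-1}\times S^n\to S^n$ with $\psi(u,x)\perp x$ and $\psi(-u,x)=-\psi(u,x)$. Define $\Psi\colon S^m\times S^n\to S^n$ by
\[
\Psi\bigl((\cos t,\ u\sin t),x\bigr)=x\cos t+\psi(u,x)\sin t,\qquad0\leq t\leq\pi.
\]
Then $\Psi(-w,x)=-\Psi(w,x)$, and each $\Psi(w,-)$ is homotopic to the identity. Thus $([w],x)\mapsto[w,\Psi(w,x)]$ is a fiber homotopy trivialization of $S^m\times_{\Z/2}S^n\to\R P^m$. This is the sphere bundle of $(n+1)L$, where $L$ is the tautological line bundle.

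By Adams \cite[Example~6.3]{Ad2}, the class of $L$ in the reduced $J$-group of $\R P^m$ has order $2^{\varphi(m)}$. Here $\varphi(m)$ counts the integers $0<k\leq m$ congruent to $0,1,2$ or $4$ modulo $8$. So $2^{\varphi(m)}$ divides $n+1$, which is equivalent to $m<\rho(n+1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:secant}]
For $g\in\cK$, $x\in\R^m$, $u\in S^{m-1}$ and $0<t<\infty$, put
\[
H_t(g)(x)(u)=\frac{g(x+tu)-g(x-tu)}{|g(x+tu)-g(x-tu)|}.
\]
This is odd in $u$. At $t=0$ it extends by $dg_x(u)/|dg_x(u)|$, which is homotopic to the composite in question. The numerator differs from $2tu$ by a uniformly bounded error, and the error vanishes unless $t\geq|x|-1$. So the value $u$ extends $H$ continuously both to $x=\infty$ and to $t=\infty$.
\end{proof}

\subsection{Corollaries for the homotopy types}

The rational splitting of \cite[Corollary~2.6]{TW} requires only the inversion of $2$.

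\begin{cor}
Let $n$ be odd and $n-m\geq3$. There is a map
\[
S^{n-m-1}\times\Embbar_\p(\R^m,\R^n)\to\Embbar(S^m,\R^n)
\]
that is bijective on $\pi_0$ and induces isomorphisms on $\pi_i\otimes\Z[\frac12]$ for all $i\geq1$.
\end{cor}

\begin{proof}
Since $2\kappa=0$, the degree two self-map of $S^{q-1}$ lifts to $\cE_0$. Acting on this lift gives a map of fibrations that is an equivalence on fibers and has degree two on the base. Compare the long exact sequences.
\end{proof}

In codimension two, Theorems~\ref{thm:quotient} and~\ref{thm:order} determine the homology of the space of spherical knots from that of the space of long knots.

\begin{cor}\label{cor:two}
Let $n=m+2$.
\begin{enumerate}
\item[(a)] One has $\pi_0\Embbar(S^m,\R^n)=\pi_0\cG/\langle\kappa\rangle$. The group $\langle\kappa\rangle$ acts freely. It is trivial for $n=3,7$, of order two for all other odd $n$, and infinite for even $n$.
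\item[(b)] The component of $\Embbar(S^m,\R^n)$ corresponding to a component $\cG_x$ of $\cG$ has the integral homology of $\cG_x$ if $n$ is even, and of $S^1\times\cG_x$ if $n$ is odd.
\item[(c)] One has $H_*(\hofiber\chi)\cong H_*(\Embbar(S^m,\R^n))[(\pi_0\cG)^{-1}]$.
\end{enumerate}
\end{cor}

\begin{proof}
By Propositions~\ref{p:free}(a) and~\ref{p:two}, the inclusion $\widetilde\cE_0\subset\widetilde\cE$ is a homology isomorphism. Taking homotopy orbits of $\Z$ shows that $\cE_0\subset\cE$ is one as well. The monodromy of $\pi\colon\cE_0\to S^1$ acts on $\pi_0\cG$ by $\kappa^{\pm1}$, and we saw that its orbits all have $o$ elements. Also $n-2<\rho(n+1)$ holds only for $n=3,7$. This proves (a).

Pull $\cE_0$ back to the connected $o$-sheeted cover $Y$ of $S^1$, where $Y=\R$ if $o=\infty$. The pullback has a section through the base point, so it is equivalent to $Y\times\cG$. Since the orbits have $o$ elements, each of its components maps homeomorphically onto a component of $\cE_0$. This proves (b).

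For (c), Theorem~\ref{thm:quotient} identifies $\hofiber\chi$ with the homotopy fiber of $\cE\hq\cG\to B\cG$, which is $B(\cE,\cG,\Omega B\cG)$. The group completion theorem \cite{MS} gives $H_*(\Omega B\cG)=H_*(\cG)[(\pi_0\cG)^{-1}]$. This is flat over $H_*(\cG)$, so the K\"unneth spectral sequence collapses to the stated formula.
\end{proof}

For completeness we record the quotient in codimension one. This is essentially \cite[Proposition~4.1]{TW}.

\begin{cor}\label{cor:one}
Let $n=m+1$. Then $\cE\hq\cG\simeq S^0$ if $n=3$ or $7$, and $\cE\hq\cG$ is contractible otherwise.
\end{cor}

\begin{proof}
By Proposition~\ref{p:free}, $\cE\simeq\cG\sqcup\pi^{-1}(-v_0)$. If $n=3$ or $7$, then $h_0$ is null-homotopic. So $\cP$ meets $\pi^{-1}(-v_0)$, which is therefore a second copy of $\cG$. Otherwise $o\neq1$. A point of $\pi^{-1}(-v_0)$ would give $g\in\cK$ with $[h_0]+[Dg]=0$ in $\pi_{n-1}\SO(n)$. This contradicts Lemmas~\ref{l:skew} and~\ref{l:secant}.
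\end{proof}

\section{Goodwillie--Weiss calculus}\label{s:calc}

In this section $n\geq3$ and $q\geq1$.

\subsection{A model for the limit of the tower}

We use the following standard descent property; compare \cite[Lemma~5.9]{KK}.

\begin{lemma}\label{l:descent}
Let $F$ be a continuous presheaf on smooth $m$-manifolds and embeddings. Let $c\mapsto U_c$ be a diagram of open subsets of $S^m$, indexed by a poset, where each $U_c$ is a finite disjoint union of open balls. Suppose that $\{c: A\subset U_c\}$ is weakly contractible for every finite $A\subset S^m$. Then $T_\infty F(S^m)\simeq\holim_cF(U_c)$.
\end{lemma}

\begin{proof}
By \cite{BW1}, $T_\infty F(M)$ is the derived space of maps $\Emb(-,M)\to F$ between presheaves on the category of finite disjoint unions of open balls. Apply the Seifert--van Kampen theorem of \cite[Theorem~A.3.1]{Lu} to framed configuration spaces. It gives $\hocolim_c\Emb(-,U_c)\simeq\Emb(-,S^m)$. Each $\Emb(-,U_c)$ is representable, and the claim follows.
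\end{proof}

Choose a cube $[-a,a]^m$ in the interior of $D_+$. Choose open intervals $J_k$, $k\in\N$, with pairwise disjoint closures in $(-a,a)$. For a tuple $\bS=(S_1,\dots,S_m)$ of finite subsets of $\N$, put
\[
K_\bS=S^m\setminus\bigcup_{i=1}^m\ \bigcup_{k\in S_i}\{x\in(-a,a)^m: x_i\in J_k\}.
\]
Let $\cQ$ be the poset of nonempty finite subsets of $\N$.

For $\bS\in\cQ^m$, the interior of $K_\bS$ is a finite disjoint union of open balls. Indeed, the slabs cut the cube into boxes. A box meeting the boundary of the cube is attached to the outside along a nonempty union of faces, no two of them opposite, and hence along a disc. The other boxes are separate components.

These interiors satisfy the hypothesis of Lemma~\ref{l:descent}. A finite set $A$ excludes only finitely many indices $k$, so the relevant subposet of $\cQ^m$ is nonempty and closed under unions. The same observation gives $\hocolim_{\cQ^m}K_\bS\simeq S^m$.

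For $K=K_\bS$, define $\cK(K)$, $\cI(K)$, $\cM(K)$ and $\cJ(K)$ as in Section~\ref{ss:action}, using maps defined only on $K\times D^q$. Write $\widehat\cK$, $\widehat\cI$, $\widehat\cM$ and $\widehat\cJ$ for their homotopy limits over $\cQ^m$. The maps $D$ and $\delta$ identify $\cI(K)$ and $\cJ(K)$ with $\Map_*(K,\mathrm O(n))$. Hence $\widehat\cI\simeq\cI$ and $\widehat\cJ\simeq\cJ$. The three equivalences following \eqref{eq:framed} are natural in $K$, so Lemma~\ref{l:descent} gives
\begin{equation}\label{eq:Tinf}
T_\infty\Embbar(S^m,\R^n)\simeq\hofiber(\widehat\cM\to\widehat\cJ).
\end{equation}

Similarly, $\widehat\cK$ is the homotopy fiber of $T_\infty F(S^m)\to\Emb(\nu_-,S^n)$, for $F=\Emb(-\times D^q,S^n)$. Lemma~\ref{l:descent} also applies to the family of all finite disjoint unions of open balls that contain $D_-$. That family defines the tower for long embeddings \cite[Section~10]{We}. So $\widehat\cK$ is the limit of the Taylor tower of framed long embeddings. In other words, it is the homotopy pullback of $T_\infty\Emb_\p(\R^m,\R^n)$ along $\Gamma\to\Omega^mV_m(\R^n)$.

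By \cite[Theorem~1.2 and Section~1.4]{BW2}, in every codimension there is a fiber sequence
\[
T_\infty\Emb_\p(\R^m,\R^n)\to\Omega^mV_m(\R^n)\to\Omega^m\Op^h(E_m,E_n).
\]
Its second map is the $m$-fold looping of the map given by linear isometric embeddings. We obtain a fiber sequence
\begin{equation}\label{eq:BW}
\widehat\cK\xrightarrow{\ D\ }\Gamma\to\Omega^m\Op^h(E_m,E_n).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:tower}}

The remaining input is that the complement of every point of $\widehat\cK$ is a sphere.

\begin{prop}\label{p:complement}
The inclusions $\cK(K_\bS)\times S^{q-1}\subset\cM(K_\bS)$ induce an equivalence $\widehat\cK\times S^{q-1}\to\widehat\cM$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:tower}]
The map $\cK(K)\times S^{q-1}\to\cJ(K)$ factors through $\cI(K)\times S^{q-1}$. By \eqref{eq:Tinf}, Proposition~\ref{p:complement} and Lemma~\ref{l:delta}, the space $T_\infty\Embbar(S^m,\R^n)$ is therefore the homotopy fiber of
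\[
\widehat\cK\times S^{q-1}\to\Gamma,\qquad(y,v)\mapsto h(v)\,Dy.
\]
Since $\Gamma$ is a group, this is the homotopy pullback of $D$ along $v\mapsto h(v)^{-1}$. By \eqref{eq:BW}, it is the homotopy fiber of the composite of $h^{-1}$ with $\Gamma\to\Omega^m\Op^h(E_m,E_n)$. Reversal of loops is a pointed self-equivalence of the target, so $h^{-1}$ may be replaced by $h$.

Restriction to arity two gives a map $\Op^h(E_m,E_n)\to X$. Its composite with $V_m(\R^n)\to\Op^h(E_m,E_n)$ is the inclusion. The assertion about the order thus follows from Lemma~\ref{l:skew}.
\end{proof}

To prove Proposition~\ref{p:complement} we use the Goodwillie tower $P_j$ of the identity functor of pointed spaces, with limit $P_\infty$. We need three facts.
\begin{enumerate}
\item[(G1)] The map $Y\to P_\infty Y$ is an equivalence for simply connected $Y$ \cite{Go2,Go3}.
\item[(G2)] There are natural fiber sequences $P_jY\to P_{j-1}Y\to\Phi_j(\Sigma^\infty Y)$. Here $\Phi_j(E)=\Omega^\infty\Sigma(\p_j\wedge E^{\wedge j})_{h\Sigma_j}$ is a $j$-excisive functor of spectra \cite{Go3}.
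\item[(G3)] For connected $Y$, the map $Y\to P_\infty Y$ is the Bousfield--Kan $\Z$-completion \cite{AK}. In particular it is an equivalence for nilpotent $Y$. For a finite connected graph with fundamental group $G$, its target is $K(\widehat G,1)$, where $\widehat G$ is the pronilpotent completion \cite[Chapter~IV]{BK}.
\end{enumerate}

\begin{lemma}\label{l:sphere}
The map $S^{q-1}\to P_\infty S^{q-1}$ is an equivalence for every $q\geq1$.
\end{lemma}

\begin{proof}
For $q\geq2$ this is (G3). For $q=1$, note that the joins $T\mapsto S^0*T$ form strongly cocartesian cubes. Since $P_j$ is $j$-excisive,
\[
P_\infty S^0\simeq\holim_{T\in\cQ}P_\infty(S^0*T).
\]
The graph $S^0*T$ consists of arcs $e_k$, $k\in T$, running from the base point to the other point of $S^0$. By (G3), the terms of the diagram are connected $1$-types. They are contractible for $|T|=1$ and are circles for $|T|=2$.

The homotopy limit is therefore homotopy discrete. Its points are the families of loops $z_{kl}=(e_ke_l^{-1})^{c_{kl}}$, with $k<l$ and $c_{kl}\in\Z$, that satisfy $z_{jk}z_{kl}=z_{jl}$ in $\pi_1P_\infty(S^0*\{j,k,l\})$. A free group embeds in its pronilpotent completion. So the condition reads
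\[
x^{c_{jk}}y^{c_{kl}}=(xy)^{c_{jl}}
\]
in the free group on $x=e_je_k^{-1}$ and $y=e_ke_l^{-1}$. This holds only if the three exponents are all $0$ or all $1$. There are thus exactly two families, and they are the images of the two points of $S^0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:complement}]
The fiber of the bundle $\cM(K)\to\cK(K)$ over $g$ is $C_g(K)=S^n\setminus g(K\times D^q)$. A point $y\in\widehat\cK$ therefore determines a homotopy coherent $\cQ^m$-diagram $C_y(\bS)$ of spaces under $S^{q-1}$, pointed by $v_0$. Its homotopy limit is the homotopy fiber of $\widehat\cM\to\widehat\cK$ over $y$. We must show that $S^{q-1}\to\holim C_y$ is an equivalence.

We first show that stably the diagram does not depend on $y$. Let $K^\vee$ be the spectrum of pointed maps from $(K,\infty)$ to $\Sigma^\infty S^{n-1}$. The formula $(p,x)\mapsto g(x)-p$ defines a map of pairs
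\[
(\R^n,C_g(K))\times K\to(S^n,S^n\setminus0)
\]
that sends $\R^n\times\{\infty\}$ to $\infty$. It induces the Spanier--Whitehead duality equivalence $\Sigma^\infty C_g(K)\simeq K^\vee$. The formula is continuous in $g$ and compatible with restriction to a smaller $K$.

On the subpair $(\R^n,S^{q-1})$, the formula makes sense for any continuous pointed map $g\colon K\to\nu$. Linear homotopy in $\nu_+$ deforms $g$ to the inclusion, naturally in $g$ and $K$. For the inclusion, the pairing is the restriction to $K$ of the duality $\Sigma^\infty S^{q-1}\simeq(S^m)^\vee$. Hence the cone $\Sigma^\infty S^{q-1}\to\Sigma^\infty C_y(\bS)$ is equivalent, as a diagram, to the cone of restriction maps
\[
(S^m)^\vee\to K_\bS^\vee.
\]

Now allow the sets $S_i$ to be empty, so that $K_{(\emptyset,\dots,\emptyset)}=S^m$. Fix all the sets but one. The slabs in the remaining direction have disjoint closures, so the square faces of the resulting cubes of spaces $K_\bS$ are homotopy pushouts. The corresponding cubes of spectra $K_\bS^\vee$ are thus strongly cocartesian. The functor $\Phi_j$ takes those of dimension greater than $j$ to cartesian cubes. Taking the homotopy limit over $\cQ$ in each of the $m$ variables in turn, we find that
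\[
\Phi_j(\Sigma^\infty S^{q-1})\to\holim_{\cQ^m}\Phi_j(\Sigma^\infty C_y(\bS))
\]
is an equivalence. By (G2) and induction on $j$, so is $P_jS^{q-1}\to\holim P_jC_y$. The same then holds for $P_\infty$.

For $\bS\in\cQ^m$, the space $C_y(\bS)$ is the complement of a nonempty finite union of disjoint balls in $S^n$. It is simply connected because $n\geq3$. Consider the commutative square
\[
\begin{array}{ccc}
S^{q-1}&\longrightarrow&\holim C_y\\
\downarrow&&\downarrow\\
P_\infty S^{q-1}&\longrightarrow&\holim P_\infty C_y.
\end{array}
\]
We have shown that the bottom map is an equivalence. The right map is one by (G1), and the left map is one by Lemma~\ref{l:sphere}. So the top map is an equivalence.
\end{proof}

\end{document}
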